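\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\addvspace{\baselineskip}\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

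\title{A short proof of orbifold convergence for the Calabi flow\\
on K\"ahler surfaces with bounded Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Zheng showed that the late-time translates of a global Calabi flow on a compact K\"ahler surface with a uniform Sobolev constant subconverge to an eternal flow on an extremal orbifold, with no loss of volume or Calabi energy. We give a short proof of their full theorem. A Bochner identity with a bounded weight controls the scalar curvature by the dissipation. Concentration of curvature is analysed through small Stein domains, and a single regularity scale is shown to be asymptotically constant in time. The proof uses no ALE models, bubble trees, neck estimates or positive mass theorem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Extremal K\"ahler metrics are the critical points of the $L^2$ norm of the scalar curvature in a K\"ahler class, and Calabi \cite{Calabi} proposed a fourth-order flow to find them. The flow exists for a short time by work of Chen--He \cite{CH1}. On surfaces it exists for all time: Li--Wang--Zheng \cite{LWZ1} proved this under a Sobolev bound, and Chen--Li--Wang--Zheng \cite{CLWZ} have recently removed that assumption. When the Sobolev constant stays bounded, the behaviour at infinite time is described by the main theorem of Li--Wang--Zheng \cite{LWZ2}. Our purpose is to give a short proof of that theorem.

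Fix a connected compact complex surface $(M,J)$ and a real K\"ahler class $\Omega$. We consider a smooth solution $\omega(t)\in\Omega$, with Riemannian metric $g(t)$, of
\begin{equation}\label{flow}
 \partial_t\omega=\sqrt{-1}\,\partial\bar\partial S,\qquad 0\le t<\infty .
\end{equation}
Here $S$ is the complex scalar curvature. The volume $V$ and the mean $\bar S$ of $S$ depend only on $\Omega$. The standing hypothesis is that, for one constant $A$, all $t$ and all smooth $u$,
\begin{equation}\label{sob}
 \|u\|_{L^4(g(t))}^2\le A\int_M\bigl(|\nabla u|^2+V^{-1/2}u^2\bigr)\,dV_{g(t)} .
\end{equation}
For a K\"ahler metric $g$ put $\Dc S=\bar\partial\nabla^{1,0}S$ and
\[
 \Ca(g)=\int(S-\bar S)^2\,dV,\qquad D(g)=\int|\Dc S|^2\,dV .
\]
The metric is extremal when $\Dc S=0$. Along the flow, the Calabi functional $\Ca$ and the \emph{dissipation} $D(t)=D(g(t))$ satisfy
\begin{equation}\label{diss}
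 \frac{d}{dt}\Ca(g(t))=-2D(t),\qquad\text{and so}\qquad\int_0^\infty D(t)\,dt<\infty .
\end{equation}

\head{Difficulties.}
Three things stand between \eqref{diss} and a limit flow. The $L^2$ norm of $S$ is scale invariant, so Calabi energy might concentrate. There is no Ricci bound, so volume ratios are not controlled from above, and curvature might concentrate even at smooth points of a limit. Finally, $D(t)$ is small only at most times, and there is no maximum principle to pass to the others.

In \cite{LWZ2} these problems are solved by building a compact moduli space of scalar-flat ALE orbifolds, a canonical radius that compares the flow with these models, and a covering of the slices by bubbles and necks. We treat each problem directly, and never need to know what a bubble looks like.

\head{The main theorem.}
The notions of convergence are recalled in Definition~\ref{def:conv}.

\begin{theorem}[Li--Wang--Zheng]\label{main}
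Suppose that the flow \eqref{flow} satisfies \eqref{sob}. Let $t_j\to\infty$ and $g_j(\tau)=g(t_j+\tau)$. The following hold along a subsequence.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item On every compact time interval, $(M,g_j(\tau),J)$ converges in the spacetime $\hat C^\infty$-Cheeger--Gromov topology to a smooth eternal Calabi flow $h(\tau)$ on a connected compact K\"ahler orbifold $(X,J_\infty)$. The singular set $\Sc$ is a finite, possibly empty, set of quotient points. The regular locus $\Rc=X\setminus\Sc$ contains every minimizing $h(\tau)$-geodesic whose endpoints it contains.
\item Each $h(\tau)$ is extremal. The field $W_0=\frac12\nabla_{h(0)}S_{h(0)}$ is complete and real holomorphic, its flow $F_\tau$ fixes $\Sc$ pointwise, and $h(\tau)=F_\tau^*h(0)$ for all $\tau\in\R$. The limiting spacetime has singular set $\Sc\times\R$.
\item The volume measures converge weakly, uniformly on compact time intervals. For all $\tau$, we have $\Vol(X,h(\tau))=V$ and $\int_XS_{h(\tau)}\,dV_{h(\tau)}=V\bar S$.
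\item For every $T>0$, we have $\sup_{|\tau|\le T}|\Ca(g_j(\tau))-\Ca(h(\tau))|\to0$.
\end{enumerate}
\end{theorem}

\head{Outline of the proof of Theorem~\ref{main}.}
\step{Scalar curvature.}
In the Bochner identity for $\nabla^{1,0}S$, the Ricci term is bounded in $L^2$ but is not small. However, only boundedly many dyadic levels of $|\Ric|$ carry a definite share of its norm. We cancel these levels with a bounded weight and absorb the rest. The result is $\int S^4\le C(1+D)$ at every time, which rules out loss of Calabi energy.

\step{Slices of small dissipation.}
A refined Kato inequality makes the Ricci curvature summable over dyadic scales, and Bishop's argument then bounds volumes from above. Around a point of concentration we cut out a strongly pseudoconvex domain. Because the K\"ahler class is fixed, this domain contains no curve, so it is Stein and has connected boundary. If the boundary is a sphere, the domain is a ball, and the Chern--Weil formulas leave no room for concentration.

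\step{From most times to all times.}
In the gauge that fixes the symplectic form, the metric moves with speed comparable to $|\Dc S|$. We measure regularity by one function $r(x,t)$. Suppose that $r$ cannot drop faster than the parabolic rate. Then the limits at two nearby times of small dissipation agree outside small balls, so they are isometric by analyticity. Hence $r$ is asymptotically constant in time. This conclusion is stronger than the supposition, which can therefore be removed by point selection.

\head{Relation to earlier work.}
Theorem~\ref{main} and its topology are those of \cite{LWZ2}. We also take four ideas from that paper, and prove what we need of them: the improvement of an assumed estimate at an almost minimal scale, which goes back to Chen--Wang \cite{ChenWang}; analytic continuation on frame bundles; the invariance of the Hodge norm within a K\"ahler class; and the comparison of distances by collapsing small cores. Regularity scales for the Calabi flow were studied in \cite{LWZ0}, and Theorem~\ref{thm:scale} resembles the time regularity of the curvature radius in Bamler's work on Ricci flow \cite{Bamler}. The gauge is Donaldson's \cite{Donaldson}. Bubbles of the Calabi flow were excluded on topological grounds, by other arguments, in \cite{CH2,LWZ1}.

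Using a weight to cancel curvature is the basic device of H\"ormander's method. Zhang--Zhou \cite{ZZ} construct weights that dominate the Ricci form of degenerating surfaces of constant scalar curvature. Their weights come from the bubble tree and have logarithmic growth; ours controls only a trace, and is bounded. Refined Kato inequalities were used for curvature decay in \cite{BKN,TV1}. Upper volume bounds under a Sobolev inequality are due to Tian--Viaclovsky \cite{TV1,TV2} and Chen--Weber \cite{CW} for critical metrics; see also Carron \cite{Carron}. Our slices are not critical, and we prove the bound directly.

\head{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the two substantial results that we quote. Section~\ref{sec:slice} treats single slices, and Section~\ref{sec:time} treats the dependence on time. Section~\ref{sec:main} proves Theorem~\ref{main}.

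\section{Preliminaries}\label{sec:prelim}

\subsection{Basic estimates and rescaling}

Unless stated otherwise, constants $C,c>0$ depend only on $(M,J,g(0))$ and $A$. We write $\|\cdot\|_q$ for the $L^q$ norm and $\Delta$ for half the connection Laplacian. Orbifolds are effective and have finitely many singular points. Their singular and regular loci are denoted by $\Sc$ and $\Rc$.

On any K\"ahler surface, the Euler form $\mathsf e$ and the Pontryagin form $\mathsf p_1$ satisfy
\begin{equation}\label{chern}
 |\Rm|^2dV=a_1\mathsf e+a_2\mathsf p_1+a_3S^2dV
\end{equation}
with universal constants $a_i$; see \cite{Besse}. By \eqref{diss}, both $\|S\|_2$ and $\|\Rm\|_2$ are therefore bounded along the flow. The Sobolev inequality implies noncollapsing \cite[Lemma~2.2]{Hebey}. Since the volume is fixed, the diameter of $g(t)$ is bounded too.

A \emph{rescaled slice} is a K\"ahler surface isomorphic to $(M,\lambda^{-2}g(t),J)$ with $0<\lambda\le1$. Its dissipation is $\lambda^4D(t)$. There are constants $E,\kappa,C$ such that, on every rescaled slice and for $R\le1$,
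\begin{equation}\label{basic}
 \int|\Rm|^2\le E,\qquad\Vol B(x,R)\ge\kappa R^4,\qquad
 \|u\|_4^2\le C\,Q(u),\quad Q(u):=\int\bigl(|\nabla u|^2+\lambda^2u^2\bigr).
\end{equation}
We will twice use the following standard consequence.

\begin{lemma}\label{lem:form}
Let $P\ge0$ be a function on a rescaled slice with $\Vol\{P>a\}\le\mu^2a^{-2}$ for all $a>0$. Then $\int Pu^2\le C\mu\,Q(u)$ for every Lipschitz function $u\ge0$.
\end{lemma}
\begin{proof}
The hypothesis gives $\int_GP\le2\mu\Vol(G)^{1/2}$ for every measurable set $G$. For $k\in\mathbb Z$ put $G_k=\{u\ge2^{k+1}\}$ and $u_k=\min\{(u-2^k)_+,2^k\}$. Then $4^k\Vol(G_k)^{1/2}\le\|u_k\|_4^2\le CQ(u_k)$ and $\sum Q(u_k)\le Q(u)$. Hence $\int Pu^2\le\sum4^{k+2}\int_{G_k}P\le C\mu\,Q(u)$.
\end{proof}

\subsection{Extremal metrics and the symplectic gauge}\label{sec:gauge}

For a K\"ahler metric $g$ put $W(g)=\frac12\nabla S$. Then $\mathcal L_W\omega=\sqrt{-1}\partial\bar\partial S$ and $\mathcal L_Wg=\nabla^2S$.

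Let $h$ be extremal on a compact orbifold. Then $W(h)$ is real holomorphic and complete. Its flow $F_\tau$ preserves $\Rc$ and fixes each point of the finite set $\Sc$. The metrics $F_\tau^*h$ are extremal, and they form an eternal Calabi flow by the formula for $\mathcal L_W\omega$.

Along our flow, define diffeomorphisms $\psi_t$ by $\partial_t\psi_t=-W(g(t))\circ\psi_t$ and $\psi_0=\mathrm{id}$. Put $\tilde g(t)=\psi_t^*g(t)$, with complex structure $\psi_t^*J$. The K\"ahler form of $\tilde g(t)$ is constant in time, and
\begin{equation}\label{gauge}
 \partial_t\tilde g=-(\nabla^2S)^-,\qquad|\nabla^m\partial_t\tilde g|\le C|\nabla^m\Dc S|,
\end{equation}
where $(\cdot)^-$ is the part anti-invariant under the complex structure.

The K\"ahler Bianchi identities give $\Delta\Ric=\nabla\bar\nabla S+\Rm*\Rm$ and $\Delta\Rm=\nabla\bar\nabla\Ric+\Rm*\Rm$. They lead to the usual evolution equation \cite{CH2,Streets}
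\begin{equation}\label{evol}
 (\partial_t+\Delta^2)\nabla^m\Rm=\sum_{a+b=m+2}\nabla^a\Rm*\nabla^b\Rm+\sum_{a+b+c=m}\nabla^a\Rm*\nabla^b\Rm*\nabla^c\Rm .
\end{equation}
It holds for $\tilde g$ as well as for $g$, because $\mathcal L_W\nabla^m\Rm$ has the form of the first sum.

\subsection{Removable singularities and Stein domains}

The first result we quote is the removal of point singularities for extremal metrics. It is also an input to \cite{LWZ2}.

\begin{theorem}[Chen--Weber {\cite[Sections~3.3 and~4]{CW}}]\label{thm:CW}
Let $B$ be a ball about a point $p$ in a proper length space. Suppose that $B\setminus\{p\}$ is a smooth extremal K\"ahler surface whose metric locally induces the distance, and that for some constant $\Lambda$:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\Lambda^{-1}R^4\le\Vol B(y,R)\le\Lambda R^4$ for all small balls in $B$;
\item $\|u\|_4\le\Lambda\|\nabla u\|_2$ for all $u\in C_c^\infty(B\setminus\{p\})$;
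\item $S$ is bounded, and $\Rm$, $\nabla S$ and $\nabla^2S$ lie in $L^2$.
\end{enumerate}
Then a smaller ball about $p$ is a union of finitely many branches $B^4/\Gamma$ that meet only at their centres. Each $\Gamma\subset U(2)$ is finite and acts freely on $S^3$, and the K\"ahler structure of each branch lifts to a smooth one on $B^4$.
\end{theorem}

The second is classical. A Stein domain is a compact regular sublevel set of a strictly plurisubharmonic function.

\begin{theorem}[Grauert, Eliashberg]\label{thm:stein}
Let $N$ be a compact connected domain in a complex surface, with nonempty smooth strongly pseudoconvex boundary. If $N$ contains no compact complex curve, then it is a Stein domain. In that case $\partial N$ is connected, and if $\partial N$ is diffeomorphic to $S^3$, then $N$ is diffeomorphic to the closed $4$-ball.
\end{theorem}

The first assertion is Grauert's \cite{Grauert}. The boundary is connected because a strictly plurisubharmonic Morse function has only critical points of index at most two. The last assertion is Eliashberg's \cite{Eliashberg}; see also \cite[Chapter~16]{CE}.

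\section{Compactness of slices with small dissipation}\label{sec:slice}

On a complete Riemannian orbifold, put
\[
 f=\max\bigl\{1,\ |\nabla^m\Rm|^{1/(m+2)}:0\le m\le6\bigr\}\ \text{ on }\Rc,\qquad f=\infty\ \text{ on }\Sc,
\]
and define the \emph{regularity scale}
\begin{equation}\label{scale}
 r(x)=\min_y\bigl(d(x,y)+1/f(y)\bigr).
\end{equation}
This function is $1$-Lipschitz, and $r\le1/f\le1$. For $\lambda\le1$ we have $r_{\lambda^{-2}g}=\min\{1,r_g/\lambda\}$. If $y$ attains the minimum in \eqref{scale}, then $r(y)=1/f(y)$, and $r$ decreases with unit speed along any minimizing geodesic from $x$ to $y$. We call a point $y$ a \emph{peak} if $r(y)=1/f(y)<1$.

On $B(x,r(x)/2)$ we have $f\le2/r(x)$. On a rescaled slice, noncollapsing therefore bounds the injectivity radius at $x$ below by $c\,r(x)$ \cite{CGT}.

\begin{definition}
Fix constants $C_m$, $m\ge0$. A rescaled slice is \emph{tame} if $D\le1$ and $|\nabla^m\Rm|\le C_mr^{-2-m}$ for all $m$.
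\end{definition}

In the application, the $C_m$ are the constants of Lemma~\ref{lem:smooth}, which depend only on $m$ and $\kappa$. This section proves the following.

\begin{theorem}[Compactness of tame slices]\label{thm:slice}
Let $(M,g_j,J_j,x_j)$ be pointed tame slices with $D(g_j)\to0$. A subsequence converges in the pointed Gromov--Hausdorff sense to a complete connected extremal K\"ahler orbifold $(X,h,J_\infty,x)$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are embeddings $\Phi_j$ into $M$ of domains exhausting $\Rc$, compatible with the Gromov--Hausdorff convergence, such that $\Phi_j^*g_j\to h$ and $\Phi_j^*J_j\to J_\infty$ smoothly. Points converging to a regular point eventually lie in the image of any given neighbourhood of it.
\item If $y_j\to y$, then $r_{g_j}(y_j)\to r_h(y)$. Outside any neighbourhood of $\Sc$, the function $r_h$ has a positive lower bound.
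\item Let $p\in\Sc$ and $p_j\to p$. For small $\delta$ and large $j$, the hypersurface $\Phi_j(\partial B(p,\delta))$ bounds a compact domain $N_j(p,\delta)$ lying between $B(p_j,\delta/2)$ and $B(p_j,2\delta)$, and
\begin{equation}\label{cap}
 \Vol N_j(p,\delta)\le C\delta^4,\qquad\int_{N_j(p,\delta)}S^2\le C\delta^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{The scalar curvature}

\begin{proposition}\label{prop:scalar}
At every time of the flow,
\begin{equation}\label{scalar}
 \|\nabla S\|_4^2+\|\nabla^2S\|_2^2\le C(1+D),\qquad\|S\|_4^2+\|\nabla S\|_2^2\le C\sqrt{1+D}.
\end{equation}
In particular, these four norms are at most $C$ on every rescaled slice with $D\le1$.
\end{proposition}
\begin{proof}
Let $s=\nabla^{1,0}S$. For a real function $\varphi$, let $\nabla'$ be the $(1,0)$ part of the Chern connection of the Hermitian metric $e^{-\varphi}g$ on $T^{1,0}M$. The Bochner--Kodaira identity is
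\begin{equation}\label{bochner}
 \int|\nabla's|^2e^{-\varphi}=\int\bigl(|\bar\partial s|^2+\Ric(s,\bar s)+\Delta\varphi\,|s|^2\bigr)e^{-\varphi}.
\end{equation}

\step{Step 1: the weight.}
Let $P=|\Ric|$. For $k\in\mathbb Z$ put $L_k=\{2^k\le P<2^{k+1}\}$ and $a_k=2^k\Vol(L_k)^{1/2}$, so that $\sum a_k^2\le C$. Given $\eta>0$, write $P=P_1+P_2$, where $P_1$ is the restriction of $P$ to the levels $L_k$ with $a_k>\eta$. Then
\[
 \sum_{a_k>\eta}a_k\le C/\eta,\qquad\Vol\{P_2>a\}\le C\eta^2a^{-2}\quad(a>0).
\]
Solve $(1-\Delta)\varphi=P_1$. The solution is nonnegative and lies in $W^{2,q}$ for all $q<\infty$, which suffices for \eqref{bochner}.

The Sobolev inequality gives $\|e^{\theta(\Delta-1)}\|_{L^1\to L^\infty}\le C\theta^{-2}$ for $\theta>0$ \cite[Theorem~2.4.2]{Davies}. The contribution of one level $L_k$ to $\varphi$ is thus at most
\[
 2^{k+1}\int_0^\infty\min\{1,C\theta^{-2}\Vol(L_k)\}\,d\theta\le Ca_k .
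\]
Hence $0\le\varphi\le C/\eta$, and by construction $P+\Delta\varphi=P_2+\varphi$.

\step{Step 2: absorption.}
Put $u=e^{-\varphi/2}|s|$. Kato's inequality, \eqref{bochner} and Lemma~\ref{lem:form} with $\lambda=1$ give
\[
 Q(u)\le CD+C\int(P_2+\varphi+1)u^2\le CD+C\eta\,Q(u)+C(1+\eta^{-1})\|\nabla S\|_2^2,
\]
where $C$ is independent of $\eta$. Fix $\eta$ with $C\eta\le1/2$. Since $\varphi$ is bounded, the Sobolev inequality yields $\|\nabla S\|_4^2\le C(D+\|\nabla S\|_2^2)$. Now \eqref{bochner} with $\varphi=0$ gives
\[
 \|\nabla^2S\|_2^2\le C\bigl(D+\|\Ric\|_2\|\nabla S\|_4^2\bigr)\le C\bigl(D+\|\nabla S\|_2^2\bigr).
\]
Integration by parts gives $\|\nabla S\|_2^2\le C\|S\|_2\|\nabla^2S\|_2\le C\|\nabla^2S\|_2$. These three inequalities, and \eqref{sob} applied to $S$, prove \eqref{scalar}. Under the rescaling $\lambda^{-2}g$, its two left sides are multiplied by $\lambda^4$ and $\lambda^2$, which gives the last assertion.
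\end{proof}

\subsection{Uniform volume growth}

\begin{lemma}\label{lem:ricci}
On a rescaled slice with $D\le1$, every function $P$ as in Lemma~\ref{lem:form} satisfies
\[
 \int P\,|\Ric|\le C\mu+C\int P .
\]
\end{lemma}
\begin{proof}
Let $\rho$ be the Ricci form, $w=(1+|\rho|^2)^{1/2}$ and $\mathsf D=d+d^*$. By the Bianchi identity, $|\mathsf D\rho|\le C|\nabla S|$.

Where $\rho\ne0$, write $\nabla\rho=\xi\otimes\rho/|\rho|+\beta$ with $\xi=d|\rho|$. The two terms are orthogonal. The symbol of $\mathsf D$ sends the first to a form of length $|\xi|$, so $|\xi|\le|\mathsf D\rho|+2|\beta|$. Since $|\nabla w|\le|\xi|$, we obtain the refined Kato inequality
\[
 |\nabla\rho|^2\le C\bigl(|\nabla\rho|^2-|\nabla w|^2\bigr)+C|\nabla S|^2 .
\]
It also holds where $\rho=0$, because $\nabla w=0$ there. Pairing the Weitzenb\"ock formula $\nabla^*\nabla\rho=\mathsf D^2\rho+\Rm*\rho$ with $\rho/w$ gives
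\[
 \int\frac{|\nabla\rho|^2-|\nabla w|^2}{w}\le C\int\frac{|\nabla S|\,|\nabla\rho|}{w}+C\int|\Rm|^2 .
\]
As $w\ge1$ and $\|\nabla S\|_2\le C$, the two displays imply $\int|\nabla\rho|^2/w\le C$.

Thus $u=w^{1/2}-1$ has $\int|\nabla u|^2\le C$. Also $u^2\le|\rho|$, and the total volume is $\lambda^{-4}V$, so $\lambda^2\int u^2\le V^{1/2}\|\rho\|_2$. Hence $Q(u)\le C$. Since $|\rho|\le2u^2+2$, Lemma~\ref{lem:form} completes the proof.
\end{proof}

\begin{lemma}\label{lem:peaks}
There is $\eps_0>0$ such that every peak $y$ of a tame slice satisfies $\int_{B(y,r(y)/4)}|\Rm|^2\ge\eps_0$. Moreover, there is a set $Z$ of at most $E/\eps_0$ points with $r\ge\min\{1,d(\cdot,Z)\}$.
\end{lemma}
\begin{proof}
Magnify the metric by the length factor $1/r(y)$. On $B(y,1/4)$ all derivatives of $\Rm$ are then bounded, the injectivity radius is bounded below, and $|\nabla^m\Rm|(y)=1$ for some $m\le6$. Interpolation gives the first assertion.

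Let $Z$ be a maximal set of peaks whose balls $B(z,r(z)/4)$ are disjoint. It has at most $E/\eps_0$ points. For any peak $y$, the ball $B(y,r(y)/4)$ meets one of these balls, so $d(y,Z)\le r(y)$ because $r$ is $1$-Lipschitz. If $r(x)<1$, then $r(x)=d(x,y)+r(y)$ for some peak $y$. Hence $d(x,Z)\le r(x)$.
\end{proof}

\begin{proposition}\label{prop:volume}
On a tame slice, $\Vol B(x,R)\le CR^4$ for all $x$ and all $R\le1$.
\end{proposition}
\begin{proof}
\emph{Step 1: $|\nabla S|\le Cr^{-8/3}$.}
At a given point write $|\nabla S|=ar^{-3}$, so that $a\le C$. Since $|\nabla^2S|\le Cr^{-4}$ within distance $r/2$, we have $|\nabla S|\ge ar^{-3}/2$ on the ball of radius $car$. Noncollapsing and $\|\nabla S\|_2\le C$ give $a^6r^{-2}\le C$, as claimed.

\step{Step 2: summation over scales.}
Let $\ell$ be the distance to $Z\cup\{x\}$, so that $r\ge\min\{1,\ell\}$. For $i\ge0$ let $R_i=2^{-i}$. Let $m_i$ be the maximum of $|\Ric|$ on $\{R_i/2\le\ell\le R_i\}$, attained at $y_i$; we omit $i$ if this set is empty.

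On $B_i=B(y_i,R_i/4)$ we have $r\ge R_i/4$. So this ball has bounded geometry at scale $R_i$, and $\Vol B_i\le CR_i^4$. The interior estimate for the elliptic operator $\mathsf D$, applied to $\rho$, and Step~1 give
\[
 R_i^2m_i\le CR_i^{-2}\int_{B_i}|\Ric|+CR_i^3\sup_{B_i}|\nabla S|\le CR_i^{-2}\int_{B_i}|\Ric|+CR_i^{1/3}.
\]
Let $P=\sum R_i^{-2}1_{B_i}$, so that $\int P\le C$. A point where $P>a$ lies in some $B_i$ with $R_i^{-2}>3a/4$, and therefore $\Vol\{P>a\}\le Ca^{-2}$. By Lemma~\ref{lem:ricci}, $\sum R_i^2m_i\le C$.

\step{Step 3: comparison.}
Consider a unit speed geodesic from a point of $Z\cup\{x\}$ along which $\ell$ equals the parameter $s\le1$. Let $\mathcal A(s)$ be the volume density in polar coordinates and $H=(\log\mathcal A)'$. The Riccati inequality $H'+H^2/3\le|\Ric|$ gives $(s^2H)'\le3+s^2|\Ric|$. Integrating twice,
\[
 \log\frac{\mathcal A(s)}{s^3}\le\int_0^s\sigma|\Ric|\,d\sigma\le\sum_iR_i^2m_i\le C .
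\]
Such geodesics cover $\{\ell<R\}$, which contains $B(x,R)$. Hence $\Vol B(x,R)\le C(1+\#Z)R^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slice}}

\emph{Step 1: a provisional limit.}
By the two volume bounds, a subsequence converges to a pointed proper length space $(X,d,x)$, and the functions $r_j=r_{g_j}$ converge to a function $r_\infty$. Lemma~\ref{lem:peaks} gives a finite set $Z\subset X$ with $r_\infty\ge\min\{1,d(\cdot,Z)\}$. In particular, $\Ec=\{r_\infty=0\}$ is finite.

Away from $\Ec$, all curvature derivatives and the injectivity radius are locally controlled. The local Cheeger--Gromov theorem gives (i) with $X\setminus\Ec$ in place of $\Rc$; the tensors $J_j$ converge because they are parallel. The limit $h$ is extremal since $D(g_j)\to0$.

We check the hypotheses of Theorem~\ref{thm:CW} at $p\in\Ec$. By Proposition~\ref{prop:volume}, no volume concentrates at $\Ec$, so both volume bounds pass to the limit. So does the Sobolev inequality, and on small balls H\"older's inequality absorbs its lower-order term. The $L^2$ bounds come from \eqref{basic} and Proposition~\ref{prop:scalar}.

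It remains to bound $S$. Extremality gives $\Delta|\nabla S|\ge-C|\Ric|\,|\nabla S|$, where $|\nabla S|\in W^{1,2}$ and $\Ric\in L^2$. The point $p$ has zero capacity by the upper volume bound. The Brezis--Kato iteration \cite{BK} therefore gives $|\nabla S|\in L^q$ near $p$ for all $q<\infty$. For $q>4$, this and the Sobolev inequality bound $S$. Thus a neighbourhood of $p$ is a finite union of smooth orbifold branches.

\step{Step 2: one branch.}
Let $p_j\to p$ and $d_p=d(p,\cdot)$. For small $\delta$, the function $d_p^2$ is smooth and strictly plurisubharmonic on $\{0<d_p\le2\delta\}$. For large $j$ define the \emph{cap}
\[
 N_j=N_j(p,\delta)=B(p_j,3\delta/4)\cup\Phi_j\bigl(\{\delta/2\le d_p\le\delta\}\bigr).
\]
By (i), this is a compact connected domain whose boundary $\Phi_j(\{d_p=\delta\})$ is strongly pseudoconvex. The boundary has one component for each branch. Proposition~\ref{prop:volume} and the bound $\|S\|_4\le C$ give \eqref{cap}.

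We claim that $N_j$ contains no compact curve when $\delta$ is small and $j$ is large. First let $\Sigma$ be any compact curve in $(M,J)$. Let $\gamma$ be its harmonic Poincar\'e dual for a K\"ahler metric in $\Omega$. This $(1,1)$-form is a constant multiple of the K\"ahler form plus an anti-self-dual form, so
\[
 \|\gamma\|_2^2=2(\Omega\cdot\Sigma)^2/\Omega^2-\Sigma^2 .
\]
This number does not depend on the metric in $\Omega$, and it is unchanged by rescaling. Computing it with $g(0)$, whose harmonic forms make up a finite-dimensional space, we find $\|\gamma\|_2^2=\int_\Sigma*\gamma\le C\|\gamma\|_2\,\Omega\cdot\Sigma$. Hence $\|\gamma\|_2\le C\,\Omega\cdot\Sigma$ on every rescaled slice.

Now the collar $\{\delta/2\le d_p\le\delta\}$ has zero second real cohomology, and the limit form has a primitive of size $O(\delta)$ there. So for large $j$, on the image of the collar, $\omega_j=d\theta_j$ with $|\theta_j|\le C\delta$. Take a cutoff $\chi$ that vanishes near the inner edge, equals $1$ near $\partial N_j$, and has $|d\chi|\le C/\delta$. The form $\zeta=\omega_j-d(\chi\theta_j)$ on $N_j$ extends by zero to a closed form on $M$, with $|\zeta|\le C$. By \eqref{cap}, $\|\zeta\|_2\le C\delta^2$. If $\Sigma\subset N_j$, then, since the rescaling factor satisfies $\lambda\le1$,
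\[
 0<\Omega\cdot\Sigma\le\int_\Sigma\omega_j=\int_\Sigma\zeta=\int_M\zeta\wedge\gamma\le C\delta^2\,\Omega\cdot\Sigma .
\]
This is impossible for small $\delta$, which proves the claim. By Theorem~\ref{thm:stein}, $\partial N_j$ is connected. So there is one branch at $p$, and $X$ is an orbifold.

\step{Step 3: no concentration at regular points.}
Suppose that $p\in\Ec$ has trivial group. Then $\partial N_j\cong S^3$, and $N_j$ is a ball by Theorem~\ref{thm:stein}. Extend $h$ from $B(p,2\delta)$ to a Riemannian metric on $S^4$. Replace $B(p,\delta)$ by $(N_j,g_j)$, interpolating between $\Phi_j^*g_j$ and $h$ on $\{\delta\le d_p\le2\delta\}$. The new manifold is a union of two balls, so it has the Euler characteristic and signature of $S^4$. Outside $N_j$ its metric converges smoothly to the original one. Hence the integrals of $\mathsf e$ and $\mathsf p_1$ over $N_j$ converge to their integrals over $B(p,\delta)$. By \eqref{chern} and \eqref{cap},
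\[
 \limsup_{j\to\infty}\int_{N_j}|\Rm_{g_j}|^2\le C\int_{B(p,\delta)}|\Rm_h|^2+C\delta^2 .
\]
The right side is less than $\eps_0$ for small $\delta$. But $r_j(p_j)\to0$, so there are peaks $y_j\to p$ with $r_j(y_j)\to0$. This contradicts Lemma~\ref{lem:peaks}. Thus $\Ec=\Sc$, which proves (i) and (iii).

\step{Step 4: convergence of the scales.}
Let $y_j\to y$. For any $z\in X$ and $z_j\to z$, we have $r_j(y_j)\le d(y_j,z_j)+r_j(z_j)$. Also $r_\infty(z)\le1/f_h(z)$, both on $\Rc$ and on $\Sc$. So $r_\infty(y)\le r_h(y)$.

Conversely, let $z_j$ attain the minimum in \eqref{scale} for $y_j$, and assume $z_j\to z$. Then $1/f_{g_j}(z_j)\to1/f_h(z)$: this is clear if $z\in\Rc$, and for $z\in\Sc$ it follows from $1/f_{g_j}(z_j)=r_j(z_j)\to0$. Hence $r_\infty=r_h$. The lower bound in (ii) holds because $r_h$ is continuous, positive on $\Rc$, and equal to $1$ outside a bounded set. \qed

\section{Long-time two-sided pseudo-locality}\label{sec:time}

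In this section we use the gauge of Section~\ref{sec:gauge}. Let $r(x,t)$ be the regularity scale of $\tilde g(t)$. It is positive and continuous on $M\times[0,\infty)$.

\begin{theorem}\label{thm:scale}
For all large $t$ we have $|\nabla^m\Rm|\le C_mr^{-2-m}$ for every $m$. Moreover, for all $T,\eps>0$ and $m\ge0$, as $t\to\infty$,
\[
 \sup_{x\in M,\ |\tau|\le T}|r(x,t+\tau)-r(x,t)|\to0,\qquad\sup_{\{r(\cdot,t)\ge\eps\}}|\nabla^m\Dc S|\to0 .
\]
\end{theorem}

We first prove these conclusions under an extra assumption. Consider rescaled flows
\begin{equation}\label{rescaled}
 g_j(\tau)=\lambda_j^{-2}\tilde g(s_j+\lambda_j^4\tau),\qquad|\tau|\le4,\quad0<\lambda_j\le1,\quad s_j\to\infty,
\end{equation}
with regularity scales $r_j(x,\tau)$. They satisfy \eqref{gauge} and \eqref{evol}. By \eqref{diss},
\begin{equation}\label{small}
 \int_{-4}^4D(g_j(\tau))\,d\tau\to0 .
\end{equation}
We call the sequence \emph{admissible} if
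\begin{equation}\label{H}
 r_j(x,\sigma)\le4r_j(x,\tau)+2|\sigma-\tau|^{1/4}\qquad\text{for all }x\in M,\ \sigma,\tau\in[-4,4].
\end{equation}
In that case,
\begin{equation}\label{persist}
 r_j(x,\sigma)\ge\eps\ \text{ and }\ |\sigma-\tau|\le(\eps/4)^4\quad\Longrightarrow\quad r_j(x,\tau)\ge\eps/8 .
\end{equation}

\subsection{Interior smoothing}

\begin{lemma}\label{lem:smooth}
For an admissible sequence, $|\nabla^m\Rm|\le C_mr_j^{-2-m}$ on $M\times[-3,3]$, where $C_m$ depends only on $m$ and $\kappa$. For all $m$ and $\eps>0$, we have $\nabla^m\Dc S\to0$ uniformly on $\{r_j\ge\eps,\ |\tau|\le2\}$.
\end{lemma}
\begin{proof}
Let $R=r_j(x,\sigma)$. By \eqref{persist}, $f\le16/R$ on the cylinder $B_{g_j(\sigma)}(x,R/2)\times[\sigma-(R/8)^4,\sigma]$. Rescale parabolically so that $R=1$, and take normal coordinates of a definite size at $(x,\sigma)$. The tensor $\partial_\tau g_j$ has four bounded covariant derivatives. Integrating the variation formulas for the metric and the connection, we see that $g_j(\tau)$ is uniformly elliptic, bounded in $C^4$ and Lipschitz in time in these coordinates. Thus $\partial_\tau+\Delta^2$, acting on tensors, is a parabolic system with scalar Lipschitz principal part and bounded lower-order coefficients.

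Suppose that the derivatives of $\Rm$ of order at most $m+2$ are bounded on a cylinder, as is the case for $m=4$. Then the right side of \eqref{evol} is bounded. Interior $L^q$ estimates \cite{Solonnikov} with $q>8$ bound $\nabla^{m+3}\Rm$ on a smaller cylinder. Induction proves the first assertion.

If $R\ge\eps$ and $|\sigma|\le2$, all space and time derivatives of $\Dc S$ are now bounded on a cylinder of definite size. Its $L^2$ norm there tends to zero by \eqref{small}. Interpolation proves the second assertion.
\end{proof}

\subsection{Analyticity and exterior extension}

For an orbifold $X$ and small $\delta$, write $K_\delta=X\setminus\bigcup_{p\in\Sc}\overline B(p,\delta)$. The following lemma adapts \cite[Section~5.1]{LWZ2} to spaces that need not be compact.

\begin{lemma}\label{lem:extend}
Let $X$ and $Y$ be complete connected extremal K\"ahler orbifold surfaces. Choose $\delta$ so small that the balls $B(p,2\delta)$, $p\in\Sc(X)$, are disjoint quotients of normal balls, and that $\Vol K_\delta>\Vol(X\setminus K_\delta)$. Then every injective orientation-preserving local isometry $\iota:K_\delta\to\Rc(Y)$ extends to an isometry of orbifolds $X\to Y$.
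\end{lemma}
\begin{proof}
Let $\phi$ be a local potential of an extremal metric, in a uniformizing chart. Since $s=\nabla^{1,0}S$ is holomorphic, so is $v=S-s(\phi)$. Thus $\phi$ solves the analytic elliptic equation $S(\phi)=\operatorname{Re}(s(\phi)+v)$, and the metric is real analytic \cite{Morrey}.

The local groups act freely on frames. So the oriented orthonormal frame bundles $\Fr X$ and $\Fr Y$, with their natural metrics, are complete connected analytic Riemannian manifolds. The map $\iota$ lifts to an injective local isometry $\hat\iota:\Fr K_\delta\to\Fr Y$.

A germ of $\hat\iota$ extends to a local isometry from the universal cover of $\Fr X$ to $\Fr Y$ \cite[Chapter~VI, Theorem~6.3]{KN}. A loop in $\Fr X$ can be moved off the fibres over $\Sc$, which have codimension four, and then radially into the connected set $\Fr K_\delta$. So this set carries the fundamental group, and the extension descends to a local isometry $\Fr X\to\Fr Y$ that extends $\hat\iota$.

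By completeness this map is a covering. If it had more than one sheet, every point of $\hat\iota(\Fr K_\delta)$ would have a preimage outside $\Fr K_\delta$. That would force $\Vol K_\delta\le\Vol(X\setminus K_\delta)$. Hence the map is an isometry. It commutes with $SO(4)$ on $\Fr K_\delta$, hence everywhere, and so it descends to the required isometry.
\end{proof}

\subsection{Improvement of the assumed estimate}

\begin{proposition}\label{prop:improve}
For an admissible sequence, $r_j(x,\sigma)-r_j(x,\tau)\to0$ uniformly for $x\in M$ and $\sigma,\tau\in[-1,1]$.
\end{proposition}
\begin{proof}
\emph{Step 1: equicontinuity in time.}
Let $\eps>0$, and let $\sigma,\tau\in[-2,2]$ with $|\sigma-\tau|\le(\eps/4)^4$. At time $\sigma$, join $x$ by a minimizing geodesic to a point $y$ attaining the minimum in \eqref{scale}. Let $z$ be the first point of this geodesic with $r_j(z,\sigma)\le\eps$, or $z=y$ if there is none.

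The segment from $x$ to $z$ has length $r_j(x,\sigma)-r_j(z,\sigma)$. By \eqref{persist} and Lemma~\ref{lem:smooth}, its length changes by at most $C_\eps|\sigma-\tau|$ between the two times. If $r_j(z,\sigma)\le\eps$, then $r_j(z,\tau)\le5\eps$ by \eqref{H}. Otherwise $z=y$, and Lemma~\ref{lem:smooth} and \eqref{evol} give
\[
 r_j(z,\tau)\le1/f(y,\tau)\le1/f(y,\sigma)+C_\eps|\sigma-\tau|=r_j(z,\sigma)+C_\eps|\sigma-\tau| .
\]
In both cases $r_j(x,\tau)\le r_j(x,\sigma)+5\eps+C_\eps|\sigma-\tau|$. So the functions $r_j(x,\cdot)$ are equicontinuous on $[-2,2]$.

It now suffices to consider points $x_j$, along a subsequence, for which $r_j(x_j,\cdot)$ converges uniformly to a continuous function $\bar r$, and to show that $\bar r$ is constant on $[-1,1]$. By continuity, it is enough to show that $\bar r$ is constant near each $\tau_0\in[-1,1]$ with $\bar r(\tau_0)>0$.

\step{Step 2: limits at nearby times are isometric.}
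By \eqref{small}, there are $\sigma_j\to\tau_0$ with $D(g_j(\sigma_j))\to0$. These slices are tame by Lemma~\ref{lem:smooth}. Theorem~\ref{thm:slice} gives a subsequential limit $(X,h,x)$ of $(M,g_j(\sigma_j),x_j)$, with embeddings $\Phi_j$ and with $r_h(x)=\bar r(\tau_0)>0$. Choose $\delta$ as in Lemma~\ref{lem:extend} with $x\in K_\delta$. Then choose $\eps>0$ with $r_h\ge2\eps$ on $K_\delta$.

Let $\tau_1\in[-1,1]$ satisfy $|\tau_1-\tau_0|<(\eps/4)^4$. In the same way, we find times $\sigma_j'\to\tau_1$ and a further subsequence such that $(M,g_j(\sigma_j'),x_j)$ converges to an extremal orbifold $(Y,h',y)$, with $r_{h'}(y)=\bar r(\tau_1)$.

Let $K\subset K_\delta$ be compact. For large $j$, \eqref{persist} gives $r_j\ge\eps/8$ on $\Phi_j(K)$ at all times between $\sigma_j$ and $\sigma_j'$. By Lemma~\ref{lem:smooth} and \eqref{gauge}, $\partial_\tau g_j\to0$ uniformly there. Thus
\[
 \Phi_j^*g_j(\sigma_j')\to h\quad\text{locally uniformly on }K_\delta .
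\]
The set $K_\delta$ is connected and $\Phi_j^{-1}(x_j)\to x$. By the Arzel\`a--Ascoli theorem, the maps $\Phi_j:K_\delta\to(M,g_j(\sigma_j'))$ subconverge to a map $\iota:K_\delta\to Y$ with $\iota(x)=y$. Its image lies in $\{r_{h'}\ge\eps/8\}\subset\Rc(Y)$.

If $B(z,a)\Subset K_\delta$ and $j$ is large, then a path from $\Phi_j(z)$ that leaves $\Phi_j(B(z,a))$ has length at least $a/2$. Since each $\Phi_j$ is injective, it follows that $\iota$ is injective and is a local isometry. It preserves orientation because the K\"ahler form of $g_j$ is constant in time. By Lemma~\ref{lem:extend}, $\iota$ extends to an isometry $X\to Y$. Therefore $\bar r(\tau_1)=r_{h'}(y)=r_h(x)=\bar r(\tau_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scale}}

Call a triple $(x,s,t)$ \emph{bad} if
\[
 r(x,s)>2r(x,t)+|s-t|^{1/4},
\]
and call $r(x,s)$ its size. We show that there is no bad triple with $s$ large.

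Suppose there are bad triples with $s\to\infty$. Given one of size $\lambda$, replace it, if possible, by a bad triple $(x',s',t')$ of size at most $\lambda/2$ with $|s'-s|\le4\lambda^4$, and repeat. The time $s$ moves by less than $5$ in total. Since $r$ has a positive lower bound on each compact time interval, the process stops. We obtain bad triples $(x_j,s_j,s_j')$ of size $\lambda_j$, with $s_j\to\infty$, that cannot be replaced. Form the flows \eqref{rescaled}.

We claim that, for $x\in M$ and $\sigma,\tau\in[-4,4]$,
\[
 \min\{r_j(x,\sigma),1/2\}\le2r_j(x,\tau)+|\sigma-\tau|^{1/4}.
\]
This is trivial if $r_j(x,\tau)\ge1/2$, so assume otherwise. If $r_j(x,\sigma)\le1/2$, the inequality says that a certain triple of size at most $\lambda_j/2$ is not bad, which is true by construction. If $r_j(x,\sigma)>1/2$, replace $\sigma$ by a time between $\sigma$ and $\tau$ at which $r_j(x,\cdot)=1/2$. This proves the claim.

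Since $r_j\le1$, the claim implies \eqref{H}, so the sequence is admissible. On the other hand, badness gives $r_j(x_j,0)=1$ and $r_j(x_j,\tau_j)<1/2$, where $\tau_j=(s_j'-s_j)/\lambda_j^4\in(-1,1)$. This contradicts Proposition~\ref{prop:improve}.

Consequently, every sequence \eqref{rescaled} with $\lambda_j=1$ is eventually admissible. The theorem follows from Lemma~\ref{lem:smooth} and Proposition~\ref{prop:improve}, the latter applied on finitely many consecutive unit intervals. \qed

\section{Weak compactness}\label{sec:main}

We return to the original gauge and write $g_j(\tau)=g(t_j+\tau)$. The following is the compact case of the definitions in \cite[Section~6]{LWZ2}.

\begin{definition}\label{def:conv}
The flows $(M,g_j(\tau),J)$ converge to $(X,h(\tau),J_\infty)$ in the \emph{spacetime $\hat C^\infty$-Cheeger--Gromov topology} if there are open sets $U_j\Subset\Rc$ exhausting $\Rc$, embeddings $\Phi_j:U_j\to M$, and relations $\mathscr C_j\subset M\times X$, all independent of $\tau$, with the following properties for every compact interval $I$.
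\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item The relation $\mathscr C_j$ projects onto both factors and contains $(\Phi_j(z),z)$ for all $z\in U_j$. Its distortion $\sup|d_{g_j(\tau)}(x,y)-d_{h(\tau)}(z,w)|$, taken over $(x,z),(y,w)\in\mathscr C_j$, tends to zero uniformly for $\tau\in I$.
\item For every compact $K\subset\Rc$, we have $\Phi_j^*g_j\to h$ in $C^\infty(K\times I)$ and $\Phi_j^*J\to J_\infty$ in $C^\infty(K)$.
\end{enumerate}
The volume measures \emph{converge weakly, uniformly on compact time intervals}, if there are Borel maps $\pi_j:M\to X$, independent of $\tau$ and with graphs in $\mathscr C_j$, such that $\int_Mu\circ\pi_j\,dV_{g_j(\tau)}\to\int_Xu\,dV_{h(\tau)}$ uniformly on each $I$, for every $u\in C(X)$.
\end{definition}

\subsection{Proof of Theorem~\ref{main}\textup{(I)--(III)}}

\emph{Step 1: the limit.}
By \eqref{diss}, choose $s_j$ with $s_j-t_j\to0$ and $D(s_j)\to0$. The slices $g(s_j)$ are eventually tame by Theorem~\ref{thm:scale}. Theorem~\ref{thm:slice} gives a subsequential limit $(X,h,J_\infty)$, embeddings $\Phi_j$ and caps $N_j(p,\delta)$. The orbifold $X$ is compact by the diameter bound.

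For small $\delta$ and large $j$, the manifold $M$ is the disjoint union of $\Phi_j(K_\delta)$ and the caps. Letting $j\to\infty$ and then $\delta\to0$ in \eqref{cap}, we obtain
\begin{equation}\label{integrals}
 \Vol(X,h)=V,\qquad\int_XS_h\,dV_h=V\bar S,\qquad\int_MS^2\,dV_{g(s_j)}\to\int_XS_h^2\,dV_h .
\end{equation}

Let $F_\tau$ be the flow of $W_0=W(h)$ and put $h(\tau)=F_\tau^*h$. By Section~\ref{sec:gauge}, this is an eternal Calabi flow with the properties in (II). The two identities in (III) follow from \eqref{integrals}.

If a minimizing geodesic passed through a singular point with group $\Gamma$, its two directions there would lift to $v,w\in S^3$ with $\gamma w=-v$ for every $\gamma\in\Gamma$. This is impossible for a nontrivial free action. So $\Rc$ is geodesically convex for each $h(\tau)$.

\step{Step 2: smooth convergence.}
Put $\Psi_j=\psi_{s_j}^{-1}\circ\Phi_j$, so that $\Psi_j^*\tilde g(s_j)\to h$. Fix $T$ and a compact set $K\subset\Rc$. By Theorems~\ref{thm:slice}(ii) and~\ref{thm:scale}, $r$ has a uniform positive lower bound on $\Psi_j(K)\times[t_j-T,t_j+T]$. By Theorem~\ref{thm:scale} and \eqref{gauge}, every covariant derivative of $\partial_t\tilde g$ tends to zero uniformly there. Integrating in time gives convergence of all spatial derivatives, and \eqref{gauge} then gives the time derivatives:
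\[
 \Psi_j^*\tilde g(t_j+\tau)\to h\quad\text{in }C^\infty_{\rm loc}(\Rc\times\R).
\]
In particular, the vector fields $\Psi_j^*W(\tilde g(t_j+\tau))$ converge to $W_0$ in the same sense.

The maps $\phi_{j,\tau}=\psi_{t_j+\tau}^{-1}\circ\psi_{s_j}$ satisfy
\[
 \partial_\tau\phi_{j,\tau}=W(\tilde g(t_j+\tau))\circ\phi_{j,\tau},\qquad\phi_{j,s_j-t_j}=\mathrm{id}.
\]
The set $\bigcup_{|\tau|\le T}F_\tau(K)$ is compact in $\Rc$. By continuous dependence for ordinary differential equations, $\Psi_j^{-1}\phi_{j,\tau}\Psi_j\to F_\tau$ smoothly on $K\times[-T,T]$. Hence
\[
 \Phi_j^*g_j(\tau)=(\Psi_j^{-1}\phi_{j,\tau}\Psi_j)^*\,\Psi_j^*\tilde g(t_j+\tau)\to h(\tau)\quad\text{in }C^\infty_{\rm loc}(\Rc\times\R).
\]
We already know that $\Phi_j^*J\to J_\infty$. This proves Definition~\ref{def:conv}(ii).

\step{Step 3: distances.}
Fix $T$ and a small $\delta$. For $|\tau|\le T$ the metrics $h(\tau)$ are uniformly equivalent to $h$. Both $g_j(\tau)$ and $h(\tau)$ have total volume $V$, so Step~2 gives, for large $j$,
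\begin{equation}\label{capvol}
 \sum_{p\in\Sc}\Vol_{g_j(\tau)}N_j(p,\delta)\le C_T\delta^4\qquad(|\tau|\le T).
\end{equation}
By noncollapsing, each point of a cap lies within $g_j(\tau)$-distance $C_T\delta$ of the boundary of that cap. The boundary is connected and has diameter at most $C_T\delta$, by Step~2. So the cap has diameter at most $C_T\delta$. Define
\[
 \mathscr C_j^\delta=\{(\Phi_j(z),z):z\in K_\delta\}\cup\bigcup_{p\in\Sc}N_j(p,\delta)\times\overline B(p,\delta).
\]
Collapse each cap in $M$, and each ball $\overline B(p,\delta)$ in $X$, to a point. This changes distances by at most the sum of the diameters of the collapsed sets. The map $\Phi_j$ identifies the two quotient length spaces, with bi-Lipschitz constant tending to $1$ uniformly for $|\tau|\le T$. So for large $j$ the distortion of $\mathscr C_j^\delta$ is at most $C_T\delta$ on $[-T,T]$.

A diagonal choice over $T=1,2,\dots$ gives $\delta_j\downarrow0$ such that $U_j=K_{\delta_j}$ and $\mathscr C_j=\mathscr C_j^{\delta_j}$ satisfy Definition~\ref{def:conv}(i). This proves (I) and (II).

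\step{Step 4: volume measures.}
Let $\pi_j=\Phi_j^{-1}$ on $\Phi_j(U_j)$, and $\pi_j=p$ on $N_j(p,\delta_j)$. Let $u\in C(X)$ and fix $\delta$. By Step~2, the integral of $u\circ\pi_j$ over $\Phi_j(K_\delta)$ converges to the integral of $u$ over $K_\delta$, uniformly for $|\tau|\le T$. By \eqref{capvol}, the remaining integrals are at most $C_T\delta^4\sup|u|$. Letting $\delta\to0$ proves (III). \qed

\subsection{Continuity of the Calabi functional and proof of Theorem~\ref{main}\textup{(IV)}}

By \eqref{integrals}, $\Ca(g(s_j))\to\Ca(h)$. Since $\Ca(g(t))$ is monotone, it tends to $\Ca(h)$ as $t\to\infty$. Each $h(\tau)$ is isometric to $h$, so $\Ca(h(\tau))=\Ca(h)$. This proves (IV) and completes the proof of Theorem~\ref{main}. \qed

{\small
\begin{thebibliography}{99}
\bibitem{Bamler} R.~Bamler, Convergence of Ricci flows with bounded scalar curvature, \emph{Ann. of Math.} 188 (2018), 753--831.
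\bibitem{BKN} S.~Bando, A.~Kasue and H.~Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, \emph{Invent. Math.} 97 (1989), 313--349.
\bibitem{Besse} A.~Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BK} H.~Brezis and T.~Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.
\bibitem{Calabi} E.~Calabi, Extremal K\"ahler metrics, in \emph{Seminar on Differential Geometry}, Princeton Univ. Press, 1982, 259--290.
\bibitem{Carron} G.~Carron, Euclidean volume growth for complete Riemannian manifolds, arXiv:2003.04009.
\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.
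\bibitem{CH1} X.~Chen and W.~He, On the Calabi flow, \emph{Amer. J. Math.} 130 (2008), 539--570.
\bibitem{CH2} X.~Chen and W.~He, The Calabi flow on K\"ahler surfaces with bounded Sobolev constant (I), \emph{Math. Ann.} 354 (2012), 227--261.
\bibitem{CLWZ} X.~Chen, H.~Li, B.~Wang and K.~Zheng, Long-time existence of the Calabi flow on compact K\"ahler surfaces, arXiv:2612.22487.
\bibitem{ChenWang} X.~Chen and B.~Wang, Space of Ricci flows (II), Part B: weak compactness of the flows, \emph{J. Differential Geom.} 116 (2020), 1--123.
\bibitem{CW} X.~Chen and B.~Weber, Moduli spaces of critical Riemannian metrics with $L^{n/2}$ norm curvature bounds, \emph{Adv. Math.} 226 (2011), 1307--1330.
\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.
\bibitem{Davies} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge Univ. Press, 1989.
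\bibitem{Donaldson} S.~K.~Donaldson, Conjectures in K\"ahler geometry, in \emph{Strings and geometry}, Clay Math. Proc. 3, 2004, 71--78.
\bibitem{Eliashberg} Y.~Eliashberg, Filling by holomorphic discs and its applications, in \emph{Geometry of low-dimensional manifolds, 2}, London Math. Soc. Lecture Note Ser. 151, 1990, 45--67.
\bibitem{Grauert} H.~Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, \emph{Math. Ann.} 146 (1962), 331--368.
\bibitem{Hebey} E.~Hebey, \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes 5, Amer. Math. Soc., 2000.
\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, Vol.~I, Interscience, 1963.
\bibitem{LWZ0} H.~Li, B.~Wang and K.~Zheng, Regularity scales and convergence of the Calabi flow, \emph{J. Geom. Anal.} 28 (2018), 2050--2101.
\bibitem{LWZ1} H.~Li, B.~Wang and K.~Zheng, Long-time existence of the Calabi flow on K\"ahler surfaces with bounded Sobolev constants, arXiv:2610.05217.
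\bibitem{LWZ2} H.~Li, B.~Wang and K.~Zheng, Convergence of the Calabi flow on K\"ahler surfaces with bounded Sobolev constants, arXiv preprint, November 2026.
\bibitem{Morrey} C.~B.~Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, \emph{Amer. J. Math.} 80 (1958), 198--218.
\bibitem{Solonnikov} V.~A.~Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, \emph{Trudy Mat. Inst. Steklov} 83 (1965), 3--163.
\bibitem{Streets} J.~Streets, The long time behavior of fourth order curvature flows, \emph{Calc. Var. Partial Differential Equations} 46 (2013), 39--54.
\bibitem{TV1} G.~Tian and J.~Viaclovsky, Bach-flat asymptotically locally Euclidean metrics, \emph{Invent. Math.} 160 (2005), 357--415.
\bibitem{TV2} G.~Tian and J.~Viaclovsky, Volume growth, curvature decay, and critical metrics, \emph{Comment. Math. Helv.} 83 (2008), 889--911.
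\bibitem{ZZ} J.~Zhang and K.~Zhou, On the geometry of non-collapsed polarized cscK surfaces, arXiv:2606.02816.
\end{thebibliography}
}

\end{document}
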